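\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hyp}[3]{{}_2F_1\left(#1;#2\mid #3\right)}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title[Ternary Trees and Product Formulas]{Ternary Trees and
Product Formulas for Hankel Determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1+f$ be the generating function of ternary trees. Gessel and Xin
found ten cases of Gauss's continued fraction that are polynomials in
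$f$, and conjectured that their list is complete. We prove this
conjecture. We then remove the continued fraction from the hypothesis:
we give a necessary and sufficient condition for the Hankel determinants
of a rational function of $f$ to have a product formula, even along one
arithmetic progression. Up to constant factors, exactly fifteen
nonconstant polynomials in $f$ satisfy it. We also show that for an
integer $\alpha$ the Hankel determinants of $\binom{3n+\alpha}{n}$ have a
product formula only when $\alpha$ is $0$ or $2$, as proposed by
E\u gecio\u glu, Redmond, and Ryavec.
\end{abstract}
\maketitle

\noindent{\small\emph{Mathematics Subject Classifications}: Primary
05A15, Secondary 12H10, 15A15, 30B70, 33C05}

\section{Introduction}

Let $f=\sum_{n\ge1}\frac1{2n+1}\binom{3n}{n}x^n$ count nonempty ternary
trees, so that $f=x(1+f)^3$. For a power series $A=\sum A_nx^n$ put
\[H_n(A)=\det\left(A_{i+j}\right)_{0\le i,j\le n-1}.\]
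For the first four powers of $1+f$ these determinants begin as follows.
\[
\begin{array}{r|rrrrr}
n&1&2&3&4&5\\ \hline
1+f&1&2&11&170&7429\\
(1+f)^2&1&3&26&646&45885\\
(1+f)^3&1&3&26&646&45885\\
(1+f)^4&1&2&6&-95&-17250
\end{array}
\]
The first three rows count symmetry classes of plane partitions and
alternating sign matrices, and are given by products of factorials
\cite{err1,gx,tamm}. The fourth row, despite the small prime factors of
the entries shown, has no product formula. In this paper we determine all
rational functions of $f$ that have one.

Tamm \cite{tamm} evaluated $H_n(1+f)$ by means of Gauss's continued
fraction for
\[Q(a,b,c\mid z)=\hyp{a,b+1}{c+1}{z}\big/\hyp{a,b}{c}{z}.\]
Gessel and Xin \cite[Theorem 3.1]{gx} found five pairs of cases in which
this quotient, at $z=27x/4$, is a nonconstant polynomial in $f$. Up to
constant factors they are the middle columns of the following table.
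\begin{equation}\label{e-list}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
(a,b,c)&Q(a,b,c\mid z)&Q(b,a,c\mid z)&(Q-1)/x\\ \hline
(\frac23,\frac13,\frac12)&1+f&2-f&(1+f)^3\\
(\frac43,\frac23,\frac32)&(1+f)^2&10+2f+f^2&(1+f)^3(2+f)\\
(\frac53,\frac43,\frac52)&(1+f)(2+f)&7+6f+2f^2&(1+f)^3(3+f)\\
(\frac53,\frac43,\frac32)&(1+f)(2-f)&5-2f+2f^2&(1+f)^3(1-f)\\
(\frac23,\frac13,\frac32)&(1+f)(5+2f)&14+7f+2f^2&(1+f)^3(7+2f)
\end{array}
\end{equation}
The continued fraction gives product formulas for all fifteen polynomials
in the table; see \cite[Section 3]{gx} and Krattenthaler
\cite[Section 5.4]{kratt}. Gessel and Xin conjectured that no other case
of Gauss's continued fraction is a nonconstant polynomial in $f$, and left
the factor $1+f$ in the second column unexplained. Later E\u gecio\u glu,
Redmond, and Ryavec \cite{err2} expressed the Hankel determinants of
$\binom{3n+1}n$ as sums of products. On numerical evidence they proposed
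that $\binom{3n+\alpha}{n}$ leads to a single product only for
$\alpha=0,2$.

To prove that a product formula does not exist we need a definition, and
we choose a generous one.

\begin{dfn}\label{d-product}
A sequence $(u_k)$ is a \emph{product} if it is eventually zero, or if it
is eventually nonzero and finitely many applications of
$(u_k)\mapsto(u_{k+1}/u_k)$ turn it into a sequence that agrees with a
rational function of $k$ for large $k$. A series $A$ \emph{has a product
formula} if $(H_{Mk+r}(A))_k$ is a product for some $M\ge1$ and $r\ge0$.
\end{dfn}

This allows nested products of factorials and powers, with floors and
periodic signs. Products that are not eventually zero are closed under
multiplication, division, and passage to an arithmetic progression.

In Section 2 we count the zeros of certain hypergeometric series as
functions of $f$. In Section 3 we find all cases of Gauss's continued
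fraction that lie in $\CC(f)$ but not in $\CC(x)$. The numbers of cases
with $0,1,2,3,\dots$ finite poles are $10,26,62,90,\dots$, which proves
the conjecture of Gessel and Xin (Theorem \ref{t-gauss}).

In Section 4 we reduce the Hankel determinants of any series in
$\CC(f)\setminus\CC(x)$ to determinants of fixed size whose entries
satisfy a linear recurrence, and in Section 5 we study the Galois group of
this recurrence. In Section 6 we deduce our main result
(Theorem \ref{t-main}): such a series $A$ has a product formula if and
only if $m=A/y$, where $y=4/(27x)$, satisfies an equation
\begin{equation}\label{e-ric}
y(y-1)\frac{dm}{dy}=P_0(y)+P_1(y)\,m+P_2(y)\,m^2
\end{equation}
with polynomial coefficients. Since $1,m,m^2$ is a basis of $\CC(f)$ over
$\CC(y)$, this is a finite test. The hypothesis concerns the single
sequence $H_n(A)$; nothing is assumed about shifted determinants or about
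a continued fraction for $A$.

In Section 7 we show that the fifteen polynomials in \eqref{e-list} are
the only ones with a product formula, count the series with a product
formula when a power of $1-2f$ is allowed as denominator, and settle the
question about $\binom{3n+\alpha}n$.

Several ingredients are classical. Our hypergeometric series belong to the
dihedral case of Schwarz's list; see Vid\=unas \cite{vid}. Lemma
\ref{l-cas} is a version of the determinant formulas of Christoffel and
Uvarov for rational spectral transformations; see Zhedanov \cite{zhe}. The
use of Riccati equations to compute continued fractions goes back to Euler
and Laguerre; see Magnus \cite{magnus}, and Badziahin \cite{bad} for cubic
series.

\section{Gauss's Continued Fraction and Series of Trace Zero}

Throughout, $z=27x/4$ and $y=1/z$, and a prime on a function denotes
$d/dz$. For $c\ne0,-1,-2,\dots$ let
\[F_{2n}=\hyp{a+n,b+n}{c+2n}{z},\quad
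F_{2n+1}=\hyp{a+n,b+n+1}{c+2n+1}{z}.\]
Gauss's continued fraction for $Q=F_1/F_0$ comes from the recurrence
\begin{equation}\label{e-gauss}
F_{k-1}=F_k-\lambda_kzF_{k+1},
\end{equation}
where
\[\lambda_{2n-1}=\frac{(a+n-1)(c-b+n-1)}{(c+2n-2)(c+2n-1)},\qquad
\lambda_{2n}=\frac{(b+n)(c-a+n)}{(c+2n-1)(c+2n)}.\]
Note that $(a,b,c)$ and $(c-b,c-a,c)$ give the same $\lambda_k$, and hence
the same $Q$. With $h_n=\lambda_1\lambda_2\cdots\lambda_{2n}$, and $Q$
regarded as a series in $x$, we have \cite[Section 2]{gx}
\begin{equation}\label{e-HQ}
H_n(Q)=(27/4)^{n(n-1)}\,h_0h_1\cdots h_{n-1}.
\end{equation}
Comparing coefficients gives the differential system
\begin{equation}\label{e-system}
(1-z)F_0'=bF_0-\frac{b(c-a)}{c}F_1,\qquad
z(1-z)F_1'=cF_0-(c-az)F_1.
\end{equation}

The field $\CC(f)$ has degree $3$ over $\CC(z)$, and
\[z=\frac{27f}{4(1+f)^3},\qquad 1-z=\frac{(1-2f)^2(4+f)}{4(1+f)^3}.\]
Thus over $z=0$ lie the simple point $f=0$ and the double point
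$f=\infty$; over $z=1$ lie the simple point $f=-4$ and the double point
$f=\frac12$; and over $z=\infty$ lies the triple point $f=-1$. All other
values of $f$ are unramified, and we call them \emph{ordinary}.

Let $V$ be the set of elements of $\CC(f)$ with trace zero over $\CC(z)$.
It is a two-dimensional vector space over $\CC(z)$, closed under
differentiation. Let $V_0$ consist of the elements of $V$ with no ordinary
pole.

At $f=\infty$, $\frac12$, and $-1$ we expand $v\in V$ in powers of
$z^{1/2}$, $(y-1)^{1/2}$, and $y^{1/3}$, respectively, and sort the terms
by their exponents modulo $1$. In each case $v$ splits into two
\emph{parts}; at $f=-1$ there are no integer exponents because the trace
is zero. At $f=\infty$ and $f=\frac12$ the part with integer exponents is
$-\frac12$ times the expansion of $v$ at $f=0$ and $f=-4$, respectively.

If $v\ne0$ then all six parts are nonzero. This is now clear for the parts
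with integer exponents. If a part with half-integer exponents vanished,
two conjugates of $v$ would coincide, and $v$ would lie in
$\CC(z)\cap V=0$. If a part at $f=-1$ vanished, the conjugates of $v$
would be constant multiples of $v$, and $\CC(f)/\CC(z)$ would be a Galois
extension; its ramification over $z=0$ shows that it is not.

Call $(a,b,c)$ \emph{admissible} if
\[c\in\tfrac12+\ZZ,\qquad a\in\pm\tfrac13+\ZZ,\qquad a+b\in\ZZ.\]

\begin{lem}\label{l-basis}
If $(a,b,c)$ is admissible, then $F_0,F_1$ is a basis of $V_0$ over
$\CC[y,y^{-1},(y-1)^{-1}]$, and $F_0,F_1$ have no common ordinary zero.
The parts of $F_0$ have orders $0,1-c$ at $f=\infty$, orders $0,c-a-b$ at
$f=\frac12$, and orders $a,b$ at $f=-1$.
\end{lem}

\begin{proof}
By Gauss's contiguous relations, $F_0$ is a $\CC(z)$-linear combination of
$\hyp{\frac23,\frac13}{\frac12}{z}=(1+f)/(1-2f)$ and its derivative, so
$F_0\in\CC(f)$. Its trace is a rational solution of the hypergeometric
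equation. The exponents $a,b$ at infinity are not integers, so the trace
is zero. Each part of $F_0$ is a nonzero solution of the same equation,
which gives the orders.

The three conjugates of $F_0$ have sum zero and span the solution space.
So any two of them are independent, and their Wronskian is finite and
nonzero for $z\ne0,1,\infty$. Hence $F_0,F_0'$ have no common ordinary
zero, and by Cramer's rule they form a basis of $V_0$. By
\eqref{e-system} we may replace $F_0'$ with $F_1$.
\end{proof}

Call $v\in V_0$ \emph{normalized} if it is finite and nonzero at $f=0$ and
$f=-4$. Every nonzero element of $V_0$ becomes normalized after
multiplication by a unique $y^i(y-1)^j$. Put $\psi(p)=\max(p,-3p)$.

\begin{lem}\label{l-zeros}
If $(a,b,c)$ is admissible, the number $N$ of ordinary zeros of $F_0$
satisfies
\begin{equation}\label{e-N}
2N+3=\psi(c-1)+\psi(a+b-c)+3|a-b|.
\end{equation}
Up to constant factors, the normalized elements of $V_0$ with no ordinary
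zero are the series $F_0$ for the five triples in \eqref{e-list}, namely
\begin{equation}\label{e-five}
\frac{1+f}{1-2f},\quad\frac{(1+f)^2}{1-2f},\quad\frac{(1+f)^4}{1-2f},\quad
\frac{(1+f)^4}{(1-2f)^3},\quad 1+f.
\end{equation}
\end{lem}

\begin{proof}
Let $v\in V_0$ be normalized, with $N$ ordinary zeros counted with
multiplicity. Write the orders of its parts at $f=\infty,\frac12,-1$ as
$(0,-p)$, $(0,-q)$, $(a,b)$. As a rational function of $f$, $v$ has as
many zeros as poles, so
\[N=2\max(0,p)+2\max(0,q)-3\min(a,b).\]
Let $\Omega$ be the Wronskian of two conjugates of $v$. Near each of
$z=0,1,\infty$ it is a nonzero constant times the Wronskian of the two
parts. Therefore $z^{p+1}(1-z)^{q+1}\Omega$ is a polynomial in $z$ of
degree $s=p+q+1-a-b$. Substituting $2\min(a,b)=p+q+1-s-|a-b|$ gives
\[2N+3=\psi(p)+\psi(q)+3|a-b|+3s.\]
For $v=F_0$ we have $p=c-1$, $q=a+b-c$, and $s=0$, which proves
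\eqref{e-N}.

Now let $N=0$. Since $\psi(p),\psi(q)\ge\frac12$ and $3|a-b|\ge1$, we must
have $s=0$. The second order equation satisfied by the conjugates of $v$
is then Fuchsian with no singular points other than $0,1,\infty$. By
Riemann's theorem it is the hypergeometric equation with parameters
$(a,b,p+1)$, and $v$ is a constant multiple of $F_0$. The solutions of
$\psi(p)+\psi(q)+3|a-b|=3$ are $|a-b|=\frac23$ with $p=q=\frac12$, and
$|a-b|=\frac13$ with $\{p,q\}=\{\frac12,\frac32\}$ or
$\{\frac12,-\frac12\}$. Taking $a>b$ gives the five triples. The closed
forms \eqref{e-five} are in \cite[Section 3]{gx}.
\end{proof}

\section{The Cases of Gauss's Continued Fraction}

\begin{thm}\label{t-gauss}
Let $a,b,c,\rho$ be complex numbers with $c\ne0,-1,-2,\dots$. Then
$Q(a,b,c\mid\rho x)$ lies in $\CC(f)\setminus\CC(x)$ if and only if
$\rho=27/4$ and either $(a,b,c)$ or $(c-b,c-a,c)$ is admissible.

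Distinct admissible triples give distinct series. As a rational function
of $f$ in lowest terms, $Q(a,b,c\mid z)$ has a denominator of degree $N$,
given by \eqref{e-N}, and a numerator of degree at most $N+2$. The number
of these series with a denominator of degree $N$ is
\begin{equation}\label{e-count}
2\,[t^{2N+1}]\,\frac{(1+t)^5}{(1-t^3)^3}.
\end{equation}
In particular, exactly ten cases of Gauss's continued fraction are
nonconstant polynomials in $f$.
\end{thm}

\begin{proof}
Suppose that $Q=Q(a,b,c\mid\rho x)$ lies in $\CC(f)\setminus\CC(x)$. Then
$Q$ generates $\CC(f)$ over $\CC(x)$. By \eqref{e-system} it can branch
only over $x=0,1/\rho,\infty$, so $\rho=27/4$. The three conjugates of $Q$
are three points on the projective line of solutions of
\eqref{e-system}, and a projective transformation is determined by its
action on three points. Hence the projective local monodromies at
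$z=0,1,\infty$ have orders $2,2,3$. The exponent differences of
\eqref{e-system} at these points are $c$, $c-a-b$, and $a-b$, up to sign.
Therefore
\[c\in\tfrac12+\ZZ,\qquad a+b\in\ZZ,\qquad a-b\in\pm\tfrac13+\ZZ.\]
So $6a$ is an integer prime to $3$. If it is even then $(a,b,c)$ is
admissible, and if it is odd then $(c-b,c-a,c)$ is. The converse follows
from Lemma \ref{l-basis}.

Let $(a,b,c)$ be admissible. By \eqref{e-system},
\[z(1-z)Q'=c-\bigl(c-(a-b)z\bigr)Q+\frac{b(c-a)}{c}\,zQ^2.\]
Since $1,Q,Q^2$ are independent over $\CC(z)$, the series $Q$ determines
$c$ and the sum and product of $b$ and $c-a$. Of these two numbers only
$b$ lies in $\frac13\ZZ$, so $Q$ determines the triple.

Again by \eqref{e-system},
\begin{equation}\label{e-logder}
Q=\frac{c}{c-a}\left(1-\frac{(1-z)F_0'}{bF_0}\right).
\end{equation}
The function $(1-z)F_0'/F_0$ has a simple pole at each ordinary zero of
$F_0$, and these zeros are simple. It is finite at $f=0,-4,\frac12,-1$,
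and it is $O(1/z)=O(f^2)$ at $f=\infty$. This gives the degrees.

Admissible triples correspond to the triples $(p,q,k)=(c-1,a+b-c,3a-3b)$
with $p,q\in\frac12+\ZZ$, $k\in\ZZ\setminus3\ZZ$, and $p+q+k$ odd. Since
$\psi(p)-p$ is even, the last condition says that $\psi(p)+\psi(q)+|k|$ is
odd. Thus \eqref{e-count} follows from \eqref{e-N} and
\[\sum_pt^{\psi(p)}=\frac{t^{1/2}(1+t)^2}{1-t^3},\qquad
\sum_kt^{|k|}=\frac{2t(1+t)}{1-t^3}.\]
Finally, a nonconstant polynomial in $f$ is not in $\CC(x)$, because it
has a pole at $f=\infty$ but not at $f=0$.
\end{proof}

\begin{rem}
At $f=-1$ the function $(1-z)F_0'/F_0$ takes the value $\min(a,b)$. By
\eqref{e-logder}, $Q$ vanishes there exactly when $a>b$. As the ten
polynomials have degree at most $2$, this explains why exactly one member
of each pair has the form $(1+f)(1+rf)$.
\end{rem}

The same argument shows that there is no analogue for trees of higher
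degree.

\begin{prop}\label{p-rary}
Let $r\ge3$ and let $f_r$ be the power series with
$f_r=x(1+f_r)^{r+1}$. No series $Q(a,b,c\mid\rho x)$ lies in
$\CC(f_r)\setminus\CC(x)$.
\end{prop}

\begin{proof}
The monodromy group of $f_r$ is transitive, and contains an $r$-cycle
(from $f_r=\infty$) and a transposition (from $f_r=1/r$). So it is
$S_{r+1}$, and any $Q\in\CC(f_r)\setminus\CC(x)$ has $r+1$ distinct
conjugates. As above, the projective monodromy group of \eqref{e-system}
acts faithfully on them. The stabilizer $S_r$ of $Q$ is then a finite
group of M\"obius transformations with a common fixed point. Such a group
is cyclic, a contradiction.
\end{proof}

\section{Lattices and Hankel Determinants}

A \emph{lattice} is a $\CC[y]$-submodule of $V$ generated by a basis of
$V$. We refer to the parts of $v\in V$ at $f=-1$ and $f=\frac12$ as its
parts at $y=0$ and $y=1$. Choose a lower bound for the order of each of
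these four parts, in the appropriate class modulo $1$. We call the set of
all $v\in V_0$ that satisfy these bounds a \emph{split lattice}; the next
lemma shows that it is a lattice.

For an admissible triple put $e_n=z^{n+1}F_{2n+1}$ for $n\ge0$, and
\[\Lambda(a,b,c)=\CC[y]F_0+\CC[y]e_0.\]
With $e_{-1}=F_0$ and $\lambda_0=0$, equation \eqref{e-gauss} gives
\begin{equation}\label{e-rec}
\begin{gathered}
z^nF_{2n}=e_{n-1}+\lambda_{2n}e_n,\\
\lambda_{2n+1}\lambda_{2n+2}\,e_{n+1}
=(y-\lambda_{2n}-\lambda_{2n+1})e_n-e_{n-1}.
\end{gathered}
\end{equation}
Since $\lambda_k\ne0$ for $k\ge1$, any two consecutive $e_n$ form a basis
of $\Lambda(a,b,c)$. Moreover $h_ne_n=q_ne_0-p_nF_0$, where
$p_n,q_n\in\CC[y]$ and $q_n$ is monic of degree $n$.

\begin{lem}\label{l-split}
Let $\eta\in\{0,1\}$ and $\varepsilon=y-\eta$. Each part of $e_n$ at
$y=\eta$ has the form $\beta_n\varepsilon^{\gamma}S_n(\varepsilon)$, where
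$\beta_n\ne0$, the ratio $\beta_{n+1}/\beta_n$ is rational in $n$, and
$S_n=1+O(\varepsilon)$ is a power series whose coefficients are
polynomials in $n$. The orders $\gamma$ are $a-1,b$ for $\eta=0$ and
$0,c-a-b$ for $\eta=1$. The quotient of the two leading coefficients is a
constant multiple of $\chi_\eta(n)$, where
\[\chi_0(n)=\frac{(a)_n(c-b)_n}{(b+1)_n(c-a+1)_n},\qquad
\chi_1(n)=\frac{(a)_n(b+1)_n}{(c-b)_n(c-a+1)_n}.\]
The lattice $\Lambda(a,b,c)$ is the split lattice with these four orders
as bounds, and every split lattice has the form $(y-1)^j\Lambda(a,b,c)$.
\end{lem}

\begin{proof}
By the connection formulas \cite[15.3.6, 15.3.7]{AS}, up to nonzero
constants independent of $n$, the four parts of $e_n/\Gamma(c+2n+1)$ are
\begin{gather*}
\frac{(-1)^ny^{a-1}\,\hyp{a+n,a-c-n}{a-b}{y}}
{\Gamma(b+n+1)\Gamma(c-a+n+1)},\\
\frac{(-1)^ny^{b}\,\hyp{b+n+1,b-c-n+1}{b-a+2}{y}}
{\Gamma(a+n)\Gamma(c-b+n)},\\
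\frac{z^{n+1}\,\hyp{a+n,b+n+1}{a+b-c+1}{1-z}}
{\Gamma(c-a+n+1)\Gamma(c-b+n)},\\
\frac{z^{n+1}(1-z)^{c-a-b}\,\hyp{c-a+n+1,c-b+n}{c-a-b+1}{1-z}}
{\Gamma(a+n)\Gamma(b+n+1)}.
\end{gather*}
This proves the assertions about $e_n$. In $\chi_0(1)$ and $\chi_1(1)$ the
denominator minus the numerator is $(b-a+1)(c+1)$ and $(c-a-b)(c+1)$,
respectively. So $\chi_\eta(1)\ne\chi_\eta(0)$, and the matrix of leading
coefficients of $e_0,e_1$ at $y=\eta$ is invertible. By Lemma
\ref{l-basis}, every $v\in V_0$ is $r_0e_0+r_1e_1$ with
$r_0,r_1\in\CC[y,y^{-1},(y-1)^{-1}]$. It follows that $v$ satisfies the
four bounds if and only if $r_0,r_1$ are polynomials.

Given any four bounds, multiplication by a power of $y-1$ makes the
integer bound at $y=1$ equal to $0$. The other three are then $a-1$, $b$,
and $c-a-b$ for an admissible triple.
\end{proof}

Let $\Lambda\subseteq\Lambda(a,b,c)$ be a lattice. It has finite
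codimension $d$ over $\CC$, so it is the common kernel of $d$ linear forms
$\phi_1,\dots,\phi_d$. Define
\begin{equation}\label{e-D}
D_n=\det\bigl(\phi_i(e_{n+j-1})\bigr)_{1\le i,j\le d},
\end{equation}
with $D_n=1$ if $d=0$. Up to a constant factor this sequence does not
depend on the choice of the forms. For a Laurent series
$m=\sum m_iy^{-i-1}$ in $1/y$ write
$H_n[m]=\det(m_{i+j})_{0\le i,j\le n-1}$. Thus
\begin{equation}\label{e-scale}
H_n(A)=(27/4)^{n(n-1)}H_n[A/y].
\end{equation}

\begin{lem}\label{l-cas}
Let $v_0,v_1$ be a basis of $\Lambda$ and let $m=v_1/v_0$. There are an
integer $k$ and nonzero constants $C_1,C_2$ such that, for all large $n$,
\[H_{n+k}[m]=C_1C_2^n\,h_0h_1\cdots h_{n+d-1}\,D_n.\]
Moreover $D_n\ne0$ for infinitely many $n$.
\end{lem}

\begin{proof}
We expand all functions in descending powers of $y$. Let $\kappa y^k$ be
the leading term of $v_0$. Write each $w\in V$ as $q(w)v_1-p(w)v_0$ with
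$p(w),q(w)\in\CC(y)$, so that
\[q(w)m-p(w)=w/v_0.\]
Let $\delta$ be the determinant of $v_0,v_1$ in the basis $F_0,e_0$, a
polynomial of degree $d$, and let $g$ be the coefficient of $e_0$ in
$v_0$. By Cramer's rule, $q(h_ne_n)=(q_nv_0-gh_ne_n)/(\delta F_0)$. So
there is a constant $C\ne0$ such that, for large $n$,
\begin{equation}\label{e-lead}
q(e_n)=\frac{C}{h_n}\,y^{n+k-d}+\cdots,\qquad
\frac{e_n}{v_0}=\frac1\kappa\,y^{-n-k-1}+\cdots.
\end{equation}

Suppose that $n$ is large and $D_n=0$. Then $\Lambda$ contains a nonzero
linear combination $w$ of $e_n,\dots,e_{n+d-1}$. Here $p(w),q(w)$ are
polynomials, $\deg q(w)<n+k$, and $q(w)m-p(w)=O(y^{-n-k-1})$. It follows
that $q(w)\ne0$ and that $H_{n+k}[m]=0$. Since $m\notin\CC(y)$,
Kronecker's theorem gives arbitrarily large $n_0$ with
$H_{n_0+k}[m]\ne0$, and for these $D_{n_0}\ne0$. Fix one of them.

For $j\ge n_0$, let $w_j$ be the unique element of $\Lambda$ that differs
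from $e_{j+d}$ by a linear combination of $e_{n_0},\dots,e_{n_0+d-1}$. Row
$i$ of the matrix of $H_{n+k}[m]$ lists the coefficients of
$y^{-1},\dots,y^{-n-k}$ in $y^im$. For $n_0\le j<n$, replace $y^{j+k}$
with the polynomial $q(w_j)$, which has degree $j+k$. By \eqref{e-lead}
the matrix becomes block triangular, and
\[H_{n+k}[m]\prod_{j=n_0}^{n-1}\frac{C}{h_{j+d}}
=H_{n_0+k}[m]\;\kappa^{n_0-n}\det(w_{ji})_{n_0\le i,j<n},\]
where $w_{ji}$ is the coefficient of $e_i$ in $w_j$. These $w_j$ give a
basis of the kernel of the matrix $(\phi_l(e_i))$, where $1\le l\le d$ and
$n_0\le i<n+d$. The maximal minors of a matrix of full rank are
proportional to the signed complementary minors of a basis of its kernel.
Hence $\det(w_{ji})=(-1)^{d(n-n_0)}D_n/D_{n_0}$, and the formula follows.
\end{proof}

\section{The Galois Group of the Recurrence}

In this section $(a,b,c)=(\frac23,\frac13,\frac12)$ and
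$\Lambda_0=\Lambda(a,b,c)$. Fix a nonzero polynomial $\Delta$ divisible by
$y(y-1)$, and put
\[\cR=\CC[y]/(\Delta),\qquad W=\Lambda_0/\Delta\Lambda_0\cong\cR^2.\]
The vectors $y^ie_n,y^ie_{n+1}$, for $0\le i<\deg\Delta$, form a basis of
$W$ over $\CC$. Let $Y_n$ be the matrix having them as columns, in some
fixed basis. By \eqref{e-rec}, the entries of $Y_n^{-1}Y_{n+1}$ are
rational functions of $n$.

We identify sequences that agree for large $n$. Let $\cP$ be the ring of
sequences generated over $\CC(n)$ by the entries of $Y$ and $1/\det Y$,
and let $G$ be the group of $\CC(n)$-algebra automorphisms of $\cP$ that
commute with the shift $n\mapsto n+1$. Then $\cP$ is a Picard--Vessiot
ring, and we have the following facts from van der Put and Singer
\cite[Chapter 1 and Proposition 4.1]{vdps}; see also \cite{wibmer}.
\begin{enumerate}
\item[(G1)] Each $\sigma\in G$ acts by $\sigma(Y)=g_\sigma Y$ with
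$g_\sigma$ a constant matrix, and these matrices form a linear algebraic
group. The elements of the total ring of fractions of $\cP$ fixed by $G$
are those of $\CC(n)$.
\item[(G2)] Let $G^0$ be the identity component and $L=[G:G^0]$. The
indicator sequences $\one_0,\dots,\one_{L-1}$ of the residue classes
modulo $L$ lie in $\cP$, each $\one_i\cP$ is an integral domain, and $G$
permutes the $\one_i$ transitively, with stabilizer $G^0$.
\end{enumerate}
Summing over $G/G^0$, we see that the elements of the fraction field of
$\one_i\cP$ fixed by $G^0$ are those of $\one_i\CC(n)$. Since
$\sigma(ye_n)=y\sigma(e_n)$, each $g_\sigma$ is $\cR$-linear. We regard
$G$ as a subgroup of $\GL_\cR(W)\cong\GL_2(\cR)$.

\begin{lem}\label{l-ordinary}
If $\Delta(\eta)=0$ and $\eta\ne0,1$, then $G$ maps onto the group
$\PGL_2(\CC)$ of the plane $\Lambda_0/(y-\eta)\Lambda_0$.
\end{lem}

\begin{proof}
Suppose not. Then the image of $G^0$ is connected and solvable, so some
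nonzero linear form $\phi$ on this plane is an eigenvector for $G^0$. Put
$u_k=\eta^{\lceil k/2\rceil}\phi(z^{\lceil k/2\rceil}F_k)$. Then
$u_{k-1}=u_k-\lambda_ku_{k+1}/\eta$, and no two consecutive $u_k$ vanish.
By \eqref{e-rec}, $G^0$ multiplies the sequences $\phi(e_{n-1})$,
$\phi(z^nF_{2n})$, and $\phi(e_n)$ by the same character, so their ratios
are rational on each residue class modulo $L$. Thus there are
$T_j\in\CC(N)\cup\{\infty\}$, indexed by $j\in\ZZ/2L\ZZ$, such that
\[Nu_{k-1}/u_k=T_k(N)\quad\text{for $N=k-\tfrac12$ and large $k$.}\]
In this notation $\lambda_k=\pi_k(N)/\bigl(N(N+1)\bigr)$, where
\[\pi_k(N)=\begin{cases}
\frac14(N+\frac16)(N+\frac76),&\text{$k$ even},\\[2pt]
\frac14(N-\frac16)(N+\frac56),&\text{$k$ odd}.
\end{cases}\]
The recurrence becomes the identity
\begin{equation}\label{e-T}
T_j(N)=N-\frac{\pi_j(N)}{\eta\,T_{j+1}(N+1)}.
\end{equation}

We now specialize $N$ to integers instead of half-integers. No $\pi_j$ has
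an integer zero, so \eqref{e-T} holds in $\CC\cup\{\infty\}$ for every
$N\in\ZZ$. Fix $j$, and put $\tau_N=T_{j+N}(N)$ and
$s_N=\pi_{j+N}(N)/\eta$. Then
\[\tau_N=N-s_N/\tau_{N+1},\qquad s_{-N-1}=s_N.\]
We claim that $\tau_{-N}=\tau_N-N$ for $N\ge0$. This is trivial for $N=0$,
and if it holds for $N$ then
\[\tau_{-N-1}=-N-1-\frac{s_N}{\tau_N-N}=-N-1+\tau_{N+1}.\]
Taking $N$ divisible by $2L$, we find that either $T_j=\infty$ or
$T_j(N)-N/2$ is an even rational function. So
$t_j=\lim_{N\to\infty}T_j(N)/N$ is $\frac12$ or $\infty$ for every $j$. By
\eqref{e-T}, $t_j=1-1/(4\eta t_{j+1})$. If $t_{j+1}=\infty$ then $t_j=1$,
which is impossible. Hence every $t_j$ is $\frac12$, and $\eta=1$, a
contradiction.
\end{proof}

Write $W=\bigoplus_\eta W_\eta$ according to the zeros of $\Delta$. For
$\eta=0,1$, Lemma \ref{l-split} shows that taking the two parts gives a
decomposition $W_\eta=W_\eta^+\oplus W_\eta^-$. Each summand is isomorphic
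to $\CC[\varepsilon]/(\varepsilon^e)$, where $e$ is the multiplicity of
$\eta$ in $\Delta$.

\begin{lem}\label{l-torus}
The group $G$ acts on each of $W_0^\pm,W_1^\pm$ by scalars, and the two
ratios of these scalars, at $\eta=0$ and $\eta=1$, take all values in
$(\CC^*)^2$. The image $\overline G$ of $G$ in $\GL_2(\cR)/\cR^*$ is
connected.
\end{lem}

\begin{proof}
The component of $e_n$ in a summand is $\beta_nS_n(\varepsilon)$. An
element of $G$ fixes the coefficients of $S_n$, and multiplies $\beta$ by
a constant because $\beta$ satisfies a first order recurrence. So it acts
by a scalar. If the pairs of ratios formed a proper subgroup of
$(\CC^*)^2$, a nontrivial character would be trivial on it, and by (G1)
some $\chi_0^i\chi_1^j$ with $(i,j)\ne(0,0)$ would be a rational function
of $n$. The ratio of consecutive terms of this sequence is
\[\left(\frac{n+\frac23}{n+\frac56}\right)^{i+j}
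\left(\frac{n+\frac43}{n+\frac16}\right)^{j-i}.\]
For a rational function this ratio has equally many zeros and poles in
each class modulo $\ZZ$. Hence $i=j=0$, a contradiction.

Now consider the image of $G$ in $\prod_\eta\PGL_2(\CC)$. Its projection
to the factors $\eta=0,1$ is a torus. Adjoin the other factors one at a
time. By Lemma \ref{l-ordinary}, the kernel of the map from each
projection to the preceding one is a normal subgroup of the simple group
$\PGL_2(\CC)$, so it is connected. Thus the image is connected. The kernel
of the map from $\overline G$ to this image is unipotent, so it too is
connected.
\end{proof}

\begin{lem}\label{l-gaps}
Let $X\in\cP$, and suppose that each element of $G\cap\cR^*$ multiplies
$X$ by a constant. If $X$ has infinitely many zeros, with bounded gaps
between them, then $X=0$.
\end{lem}

\begin{proof}
A product of finitely many shifts of $X$ is zero. By (G2), $\one_iX=0$ for
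some $i$. Since $\overline G$ is connected, $G=G^0\,(G\cap\cR^*)$, so
$G\cap\cR^*$ permutes the $\one_i$ transitively. Hence $\one_iX=0$ for all
$i$.
\end{proof}

The next proposition connects product formulas with the group $G$.

\begin{prop}\label{p-stable}
Let $\Lambda$ be a lattice with
$\Delta\Lambda_0\subseteq\Lambda\subseteq\Lambda_0$. If the sequence
\eqref{e-D} is a product along some arithmetic progression, then
$\Lambda/\Delta\Lambda_0$ is stable under $G$.
\end{prop}

\begin{proof}
Let $Z$ be the Zariski closure of the $G$-orbit of
$\Lambda/\Delta\Lambda_0$ in the Grassmannian of subspaces of $W$ of
codimension $d$. Being an $\cR$-submodule is a closed condition, so every
point of $Z$ comes from a lattice. The determinant $D_n$ is a linear form
$D_n(\omega)$ in the Pl\"ucker vector
$\omega=\phi_1\wedge\dots\wedge\phi_d$, and
$\sigma(D(\omega))=D(\omega\circ g_\sigma)$. A unit of $\cR$ preserves
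every submodule, so it multiplies each $\omega\in Z$ by a constant. Lemmas
\ref{l-cas} and \ref{l-gaps} therefore show that
\begin{equation}\label{e-runs}
\text{for $\omega\in Z$, $D(\omega)$ has arbitrarily long runs of nonzero
terms.}
\end{equation}

Let $\omega_0$ correspond to $\Lambda$, and let $M$ be the difference of
the progression. By \eqref{e-runs}, $D(\omega_0)$ is not eventually zero
on the progression. So there are $s\ge1$ and a nonzero $R\in\CC(n)$ such
that
\[X_n(\omega)=\prod_{j\text{ even}}D_{n+jM}(\omega)^{\binom sj}
-R(n)\prod_{j\text{ odd}}D_{n+jM}(\omega)^{\binom sj}\]
vanishes at $\omega_0$ for all large $n$ in the progression; here
$0\le j\le s$. Now $X_n$ is homogeneous of degree $2^{s-1}$ in $\omega$,
so Lemma \ref{l-gaps} gives $X(\omega_0)=0$ in $\cP$. Applying $G$, we see
that $X(\omega)$ is eventually zero for every $\omega$ in the orbit. These
sequences span a finite-dimensional space. Hence there is a single $n_1$,
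which we take beyond the zeros and poles of $R$, such that $X_n$ vanishes
on the orbit, and therefore on $Z$, for all $n\ge n_1$.

Suppose that $D_n(\omega)=0$ for some $\omega\in Z$ and $n\ge n_1$. Then
$X_n(\omega)=0$ gives $D_{n+jM}(\omega)=0$ for some $j$ with
$1\le j\le s$. Repeating this step produces infinitely many zeros with
bounded gaps, contrary to \eqref{e-runs}. So the projective variety $Z$
does not meet the hyperplane $D_{n_1}=0$, and is therefore finite. Since
$G$ acts on it through the connected group $\overline G$, the orbit is a
point.
\end{proof}

\section{A Criterion for Product Formulas}

\begin{thm}\label{t-main}
Let $A$ be a power series in $\CC(f)\setminus\CC(x)$ and let $m=A/y$. The
following are equivalent.
\begin{enumerate}
\item[(i)] $A$ has a product formula.
\item[(ii)] There are an admissible triple, an integer $k$, and nonzero
constants $C_1,C_2$ such that, for all large $n$,
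\[H_{n+k}(A)=C_1C_2^n\,H_n\bigl(Q(a,b,c\mid 27x/4)\bigr).\]
\item[(iii)] $m=v_1/v_0$ for a basis $v_0,v_1$ of a split lattice.
\item[(iv)] $m$ satisfies \eqref{e-ric} for some $P_0,P_1,P_2\in\CC[y]$.
\end{enumerate}
\end{thm}

\begin{proof}
The spaces $V$ and $m^{-1}V$ are planes in the three-dimensional space
$\CC(f)$. They are distinct, since otherwise $V$ would be a vector space
over $\CC(y,m)=\CC(f)$. Hence
\begin{equation}\label{e-ratio}
m=v_1/v_0\text{ with $v_0,v_1\in V$, unique up to a common factor in
$\CC(y)^*$.}
\end{equation}
Let $\Lambda=\CC[y]v_0+\CC[y]v_1$. By the theory of elementary divisors we
can choose the common factor so that $\Lambda=\CC[y]v+\CC[y]\delta w$,
where $v,w$ is a basis of $\Lambda_0$ and $\delta$ is a nonzero
polynomial. We use Section 5 with $\Delta=y(y-1)\delta$.

Assume (i). By \eqref{e-scale} and Lemma \ref{l-cas}, $D_n$ is a product
along an arithmetic progression. By Proposition \ref{p-stable},
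$\Lambda/\Delta\Lambda_0$ is $G$-stable. If $\delta(\eta)=0$, the image of
$\Lambda$ in $\Lambda_0/(y-\eta)\Lambda_0$ is a $G$-stable line, so
$\eta\in\{0,1\}$ by Lemma \ref{l-ordinary}. Thus $W=W_0\oplus W_1$. By
Lemma \ref{l-torus}, the submodule $\Lambda/\Delta\Lambda_0$ is the sum of
its intersections with the four summands $W_\eta^\pm$. A submodule of such
a summand is defined by a lower bound on the order of the corresponding
part. So $\Lambda$ is split, and (iii) holds.

If (iii) holds, Lemma \ref{l-split} allows us to assume that $v_0,v_1$ is
a basis of some $\Lambda(a,b,c)$. Then Lemma \ref{l-cas} with $d=0$,
together with \eqref{e-HQ} and \eqref{e-scale}, gives (ii). By
\eqref{e-HQ}, (ii) implies (i).

It remains to compare (iii) and (iv). Let $\theta=y(y-1)\,d/dy$, and write
$\theta v_i=t_{i0}v_0+t_{i1}v_1$ with $t_{ij}\in\CC(y)$. Then
\[\theta m=t_{10}+(t_{11}-t_{00})m-t_{01}m^2.\]
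A split lattice is stable under $\theta$, so (iii) implies (iv).
Conversely, since $1,m,m^2$ are independent, (iv) says that
$\theta-t_{00}$ maps $\Lambda$ into itself. Both $\theta v$ and
$(\theta-t_{00})v$ then lie in $\Lambda_0$, so $t_{00}$ is a polynomial
and $\theta\Lambda\subseteq\Lambda$. From $\theta(\delta w)\in\Lambda$ we
get $\delta\mid\theta\delta$, so $\delta$ has no zeros other than $0$ and
$1$. Thus $\theta$ acts on $W=W_0\oplus W_1$ and preserves the four
summands. Its eigenvalues on $W_\eta^+$ and $W_\eta^-$ lie in different
classes modulo $\ZZ$. It follows as before that $\Lambda$ is split.
\end{proof}

\section{Polynomials in $f$ and Binomial Coefficients}

\begin{thm}\label{t-fifteen}
A nonconstant polynomial in $f$ has a product formula if and only if it is
a constant multiple of one of the fifteen polynomials in \eqref{e-list}.

For $j\ge1$, consider the series $P(f)/(1-2f)^j$, where $P$ is a
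polynomial with $P(\frac12)\ne0$. Up to constant factors, exactly three of
them have a product formula if $j$ is odd, and exactly twelve if $j$ is
even.
\end{thm}

\begin{proof}
None of these series lies in $\CC(x)$, since each has a pole at just one
of the two points over $z=0$ or over $z=1$.

We first describe all power series $A\in\CC(f)\setminus\CC(x)$ that have a
product formula and no ordinary pole. By Theorem \ref{t-main},
$m=A/y=v_1/v_0$ for a basis of a split lattice $\Lambda$. By Lemmas
\ref{l-basis} and \ref{l-split}, $v_0$ and $v_1$ have no common ordinary
zero, so $v_0$ has no ordinary zero. Multiplication by $y^i(y-1)^j$ takes
split lattices to split lattices. So by Lemma \ref{l-zeros} we may assume
that $v_0$ is one of the five functions $F$ in \eqref{e-five}.

Let $(a,b,c)$ be the corresponding triple in \eqref{e-list}, and put
$\mu=c-a-b$. Since $F\in\Lambda$, the bounds defining $\Lambda$ are
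\[a-i_1,\ \ b-i_2\quad\text{at $y=0$},\qquad
-l_1,\ \ \mu-l_2\quad\text{at $y=1$},\]
with nonnegative integers $i_1,i_2,l_1,l_2$. Now $F$ belongs to a basis of
$\Lambda$ if and only if it lies in no $(y-\eta)\Lambda$, that is, if and
only if
\[\min(i_1,i_2)=\min(l_1,l_2)=0.\]
Conversely, each such pair $(F,\Lambda)$ determines $v_1$ up to a constant
factor and the addition of an element of $\CC[y]F$. The condition
$m=O(1/y)$ fixes the added element. So the pair gives exactly one power
series $A$, up to a constant factor, and $A$ has a product formula and no
ordinary pole. By \eqref{e-ratio}, and because the five functions are
normalized, different pairs give nonproportional series.

At a point where $y$ is finite, the order of the pole of $m$ is the order
of $F$ minus the least order of an element of $\Lambda$. The bounds of a
split lattice are attained, by Lemma \ref{l-split}. Hence, as a function
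of $f$, $m$ has poles of the following orders:
\[
\begin{array}{ll}
l_1&\text{at } f=-4,\\[2pt]
2\min(0,\mu)-2\min(-l_1,\mu-l_2)&\text{at } f=\frac12,\\[2pt]
3b-3\min(a-i_1,b-i_2)&\text{at } f=-1.
\end{array}
\]
So $A=ym$ is finite at $f=-4$ exactly when $l_1=0$. It is finite at $f=-1$
exactly when the last order is at most $3$. Since $0<a-b<1$, this leaves
the three choices $(i_1,i_2)=(0,0),(1,0),(0,1)$.

Let $l_1=0$. For the first four functions in \eqref{e-five} we have
$\mu<0$, and the pole at $f=\frac12$ has order $2l_2$. For $F=1+f$ we have
$\mu=\frac12$, and the order is $\max(0,2l_2-1)$. Thus there are
$5\cdot3$ series with no pole at $f=\frac12$, three with a pole of each
odd order, and $4\cdot3$ with a pole of each positive even order. The
fifteen polynomials in \eqref{e-list} have product formulas by
\cite[Lemma 2.3]{gx}, and no two are proportional, so they account for all
the polynomials.
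\end{proof}

In particular, for a positive integer $k$ the series $(1+f)^k$ has a
product formula only when $k\le3$. In the next statement
$\binom un=u(u-1)\cdots(u-n+1)/n!$ for every integer $u$.

\begin{cor}\label{c-binom}
Let $\alpha$ be an integer. The series
$\sum_{n\ge0}\binom{3n+\alpha}{n}x^n$ has a product formula if and only if
$\alpha=0$ or $\alpha=2$.
\end{cor}

\begin{proof}
By Lagrange inversion \cite[Section 3]{gx} the series is
$A^{(\alpha)}=(1+f)^{\alpha+1}/(1-2f)$. Put $B=3/(1-2f)$. Using
$zf'=f(1+f)/(1-2f)$ we find that
\[6y(y-1)\frac{dB}{dy}=1-3yB+(y-1)B^2.\]
It follows that each of $m=B-3$, $m=(B-1)/y$, and $m=(B+1)/y$ satisfies an
equation \eqref{e-ric}. So the three series of Theorem \ref{t-fifteen} for
$j=1$ are $A^{(2)}$, $A^{(0)}$, and $(2-f)/(1-2f)$. In particular
$A^{(-1)}$ has no product formula.

Now suppose that $A^{(\alpha)}$ has a product formula. It has no ordinary
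pole, no pole at $f=-4$, and a simple pole at $f=\frac12$. By the
preceding proof we may take $v_0=1+f$. Then
$(1+f)^{\alpha+2}/(1-2f)=yv_1$ is a normalized element of $V_0$ with no
ordinary zero. By \eqref{e-five}, $\alpha\in\{-1,0,2\}$.
\end{proof}

\begin{rem}
Two related questions are not settled here. For $(r+1)$-ary trees with
$r\ge3$, Proposition \ref{p-rary} excludes Gauss's continued fraction but
not every product formula, because \eqref{e-ratio} depends on the
extension being cubic. Also, our results concern formulas in the sense of
Definition \ref{d-product}; we do not prove that determinants without such
a formula have large prime factors.
\end{rem}

\end{document}
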